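\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
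\numberwithin{equation}{section}

\title[A short proof of absolute continuity of stationary measures]
{A short proof of absolute continuity of stationary measures for random surface dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Lee, Obata and Ruan proved that a random walk by $C^2$ surface diffeomorphisms which expands on average, and is only mildly dissipative on average, has finitely many SRB stationary measures, all of them absolutely continuous. We give a short proof under weaker hypotheses. It rests on one Lasota--Yorke inequality for the averaged transfer operator. For linear maps the inequality is a single application of Cauchy--Schwarz, and the general case follows by a bi-Lipschitz change of variables. We also recover their classification of stationary measures near conservative random walks.
\end{abstract}

\maketitle
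\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A group of diffeomorphisms of a closed manifold may preserve no probability measure, but every random walk on the group has stationary measures. On surfaces, Brown and Rodriguez Hertz \cite{BRH} showed that a hyperbolic ergodic stationary measure whose stable direction depends on the random word is finitely supported or SRB. When the maps preserve area, an SRB measure is absolutely continuous. For dissipative maps it can be singular, as it is for a typical Anosov diffeomorphism. Brown, Lee, Obata and Ruan \cite{BLOR} found conditions that rule this out. The purpose of this paper is to give a short proof of their theorem.

\subsection{Motivation and main results}

Let $S$ be a closed connected Riemannian surface and let $m$ be its area, with $m(S)=1$. Every smooth positive probability measure on $S$ arises in this way. Let $\cP_L$ be the set of Borel probability measures on $\Diff^2(S)$ carried by
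\[
\{f:\|f\|_{C^2}\le L,\ \|f^{-1}\|_{C^2}\le L\},
\]
with the weak* topology. Given $\mu\in\cP_L$, let $\omega=(f_0,f_1,\dots)$ be a sequence of independent maps of law $\mu$, write $\EE$ for the expectation over $\omega$, and put
\[
f^n_\omega=f_{n-1}\circ\dots\circ f_0,\qquad g^n_\omega=(f^n_\omega)^{-1}.
\]
A probability measure $\nu$ on $S$ is \emph{stationary} if $\int f_*\nu\,d\mu(f)=\nu$.

For a Zariski dense random walk by automorphisms of $\TT^2$, every ergodic stationary measure is $m$ or is finitely supported \cite{BQ,BFLM}. This picture survives nonlinear, dissipative perturbation.

\begin{ltheorem}[{\cite[Theorem A]{BLOR}}]\label{thm:A}
Let $S=\TT^2$, and let $\mu\in\cP_L$ be a finitely supported measure on $\SL(2,\ZZ)$ whose support generates a Zariski dense subsemigroup of $\SL(2,\RR)$. Every $\mu'\in\cP_L$ close enough to $\mu$ has exactly one absolutely continuous stationary measure. This measure is ergodic and fully supported, and all other ergodic $\mu'$-stationary measures are finitely supported.
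\end{ltheorem}

We call $\mu$ \emph{uniformly expanding on average in the future} (UEF) if there are $N\ge1$ and $C>0$ with $\EE\ln\|Df^N_\omega v\|>C$ for every unit tangent vector $v$. We call it \emph{uniformly expanding on average in the past} (UEP) if the same holds with $g^N_\omega$ in place of $f^N_\omega$. Neither property depends on the metric.

\begin{ltheorem}[{\cite[Theorem B]{BLOR}}]\label{thm:B}
Let $\mu\in\cP_L$ be UEF and UEP, and suppose that $\mu$-almost every map preserves $m$. Every $\mu'\in\cP_L$ close enough to $\mu$ has exactly one absolutely continuous stationary measure. This measure is ergodic, it is the unique SRB measure of $\mu'$, and all other ergodic $\mu'$-stationary measures are finitely supported.
\end{ltheorem}

Both statements come from the main theorem of \cite{BLOR}, which is Theorem E there and Theorem~\ref{thm:C} below. That theorem is not perturbative. It says that if $\mu$ expands on average and the Jacobians grow slowly compared with the expansion, then \emph{there are finitely many SRB measures and each is absolutely continuous}. The precise hypotheses are in Section~\ref{sec:assumptions}.

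Our proof of Theorem~\ref{thm:C} uses expansion only in the past. Apart from basic ergodic theory and Plancherel's theorem, its one input is the absolute continuity of stable manifolds, which the original proof also uses. For Theorems~\ref{thm:A} and~\ref{thm:B} we add the theorem of \cite{BRH}, again as in \cite{BLOR}. The further applications in \cite{BLOR} (equidistribution, orbit closures and the uniformly hyperbolic case) are deduced there from these theorems, and we do not revisit them.

\subsection{Relation with other works}

The proof in \cite{BLOR} extends the uniformly hyperbolic case \cite{BLOR24} and follows Tsujii's transversality method \cite{Tsu05}. It pushes forward measures carried by curves. This requires control of curvature and distortion along good words, the removal of bad words, and estimates on the angles between image curves. Finiteness is proved separately, by a Hopf argument with invariant manifolds of uniform size.

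We push forward the area instead. The argument has two steps.
\begin{enumerate}
\item The densities of the measures $\EE\,(f^n_\omega)_*m$ stay bounded in a Sobolev space of small positive order, and so in $L^2$.
\item An SRB measure attracts a set of pairs $(\omega,x)$ of positive measure, so it is dominated by a multiple of any limit of the Ces\`aro averages of these measures.
\end{enumerate}
The bound in the first step also limits the number of SRB measures. The nonlinear analysis concerns one fixed iterate, so no curvature, distortion or angle has to be followed over long times.

Several of the ideas are due to others. DeWitt and Dolgopyat \cite{DD} showed, with pseudodifferential operators, that conservative $C^\infty$ random walks which expand covectors on average have an essential spectral gap on Sobolev spaces of small order. They deduced that small dissipative perturbations have an absolutely continuous stationary measure. We take the choice of space from them. An extension of their gap to conservative $C^{1+\alpha}$ maps is reported in \cite{DDZ}, and Ben Ovadia \cite{BO} proves quasi-compactness of a related averaged operator for $C^{1+}$ maps.

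The quantity $\Theta_n$ in \eqref{eq:Theta} is the random counterpart of the one that defines Tsujii's virtually expanding maps \cite{Tsu23}, with words in place of inverse branches. Lemma~\ref{lem:linear} is the corresponding constant coefficient version of his estimate. Freezing the derivative at a scale chosen after the iterate is a device used in \cite{BG,Tho}, and the scheme of the first step goes back to \cite{LaY}. The second step is how \cite{BRH} treats the conservative case.

B\'enard and Zhang \cite{BZ} have given another proof of Theorem~\ref{thm:B}. They obtain more, including Sobolev densities, equidistribution without averaging and results in higher dimension, and they do not use \cite{BRH}. Their proof combines the spectral gap results above with a multislicing argument rooted in Bourgain's sum-product theorem. It is perturbative and, on surfaces, needs forward expansion of all vectors, so it does not contain Theorem~\ref{thm:C}. The criteria of \cite{BEFRH} concern measures invariant under every map.

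What we add is a direct proof of the Sobolev estimate for dissipative $C^2$ maps, and the observation that this estimate gives all of Theorem~\ref{thm:C}. We write the Sobolev norm as a double integral, on which bi-Lipschitz maps act in an obvious way. No symbolic calculus, dyadic decomposition or spectral theory is then needed.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} recalls standard facts. Section~\ref{sec:assumptions} states Theorem~\ref{thm:C} and reduces its hypotheses to one inequality. Sections~\ref{sec:seminorm}--\ref{sec:proof} contain the proof. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:other}.

\section{Preliminaries on random dynamical systems}\label{sec:prelim}

Fix $\mu\in\cP_L$. A general reference for this section is \cite{LQ}. We write $\Jac f=|\det Df|$, and $\|\cdot\|_p$ for the norm of $L^p(m)$.

\subsection{Stationary measures and the transfer operator}

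Let $\Sigma^+=\Diff^2(S)^\NN$, with shift $\sigma$. A measure $\nu$ is stationary exactly when $\mu^\NN\times\nu$ is invariant under the skew product $(\omega,x)\mapsto(\sigma\omega,f_0(x))$, and $\nu$ is \emph{ergodic} if $\mu^\NN\times\nu$ is. Distinct ergodic stationary measures are mutually singular. If $\nu$ is not ergodic, there is a set $E$ with $0<\nu(E)<1$ which is \emph{invariant}, meaning that $1_E\circ f=1_E$ $\nu$-a.e.\ for $\mu$-a.e.\ $f$. The normalized restrictions of $\nu$ to $E$ and to its complement are then stationary.

The \emph{transfer operator} $\cL$ sends $u\in L^1(m)$ to the density of $\int f_*(um)\,d\mu(f)$. By a change of variables,
\begin{equation}\label{eq:transfer}
\cL^nu=\EE\big[\Jac g^n_\omega\cdot(u\circ g^n_\omega)\big],\qquad
\|\cL u\|_1\le\|u\|_1,\qquad \|\cL u\|_2\le L\|u\|_2 .
\end{equation}

\subsection{Random SRB measures}

An ergodic stationary measure $\nu$ has Lyapunov exponents $\lambda^-\le\lambda^+$, and $\lambda^-+\lambda^+=\int\EE\ln\Jac f_0\,d\nu$. It is \emph{hyperbolic} if $\lambda^-<0<\lambda^+$. In that case almost every $(\omega,x)$ has a stable direction $E^s_\omega(x)$. In the natural extension of the skew product, where words are two-sided, almost every point also has an unstable curve, transverse to $E^s_\omega(x)$. As in \cite[\S2.4]{BLOR}, an \emph{SRB measure} is a hyperbolic ergodic stationary measure whose natural extension has absolutely continuous conditional measures on unstable curves.

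We use the following form of Pesin's theorem. It is the absolute continuity of stable holonomies, combined with Fubini's theorem on a family of parallel transversals.

\begin{theorem}[{\cite[Chapter III]{LQ}}]\label{thm:pesin}
Let $\nu$ be a hyperbolic ergodic stationary measure. There is a set $\Lambda\subset\Sigma^+\times S$ of full $\mu^\NN\times\nu$-measure with the following properties.
\begin{enumerate}
\item Each $(\omega,x)\in\Lambda$ has a local stable curve $W^s_\omega(x)$, tangent to $E^s_\omega(x)$ at $x$, whose points $y$ satisfy $d(f^n_\omega x,f^n_\omega y)\to0$.
\item Let $\omega\in\Sigma^+$ and let $Z$ be a subset of positive length of a $C^1$ curve $\gamma$. Suppose that $(\omega,x)\in\Lambda$ and $T_x\gamma\ne E^s_\omega(x)$ for all $x\in Z$. Then $\bigcup_{x\in Z}W^s_\omega(x)$ is not $m$-null.
\end{enumerate}
\end{theorem}

The \emph{basin} $\cB(\nu)$ is the set of $(\omega,x)$ for which $\frac1n\sum_{j<n}\delta_{f^j_\omega x}\to\nu$. The next statement is standard; see \cite{PS} for a single map and the proof of \cite[Theorem 3.4]{BRH} for random maps. It holds for singular SRB measures too.

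\begin{cor}\label{cor:basin}
If $\nu$ is an SRB measure, then $(\mu^\NN\times m)(\cB(\nu))>0$.
\end{cor}

\begin{proof}
By Birkhoff's theorem, $\Lambda\cap\cB(\nu)$ has full $\mu^\NN\times\nu$-measure. By the SRB property, almost every word $\omega$ therefore has, for some past, an unstable curve $\gamma$ containing a set $Z$ as in Theorem~\ref{thm:pesin}(2) with $\{\omega\}\times Z\subset\cB(\nu)$. The stable curves through $Z$ lie in $\{y:(\omega,y)\in\cB(\nu)\}$, so this set has positive area.
\end{proof}

\section{Technical assumptions and statement of Theorem~\ref{thm:C}}\label{sec:assumptions}

\subsection{Setting and statement}

Let $\cU'\subset\cU$ be open subsets of $\Diff^2(S)$ and let $\mu$ be a probability measure on $\cU$. We keep the labels of \cite{BLOR}. The first four assumptions involve constants $C_0'>2$, $C_1>0$ and $N\ge1$.
\begin{enumerate}[label=(\textbf{A\arabic*})]
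\item Every $f\in\cU$ satisfies $\|f\|_{C^2},\|f^{-1}\|_{C^2}\le e^{C_0'}$.
\item There is an open cone field $\cC$ with $Df(\cC)\subset\cC$ for all $f\in\supp\mu$.
\item $\EE\ln\|Df^N_\omega v\|>C_1$ for every unit vector $v\in\cC$.
\item $\EE\ln\|Dg^N_\omega v\|>C_1$ for every unit vector $v$.
\end{enumerate}
Fix $\delta$ and $\chi$ with
\[
0<\delta\le\min\Big\{\frac1{NC_0'},\frac{C_1}{2(NC_0')^2}\Big\},\qquad \chi=\frac{\delta C_1}{2N}.
\]
The last two assumptions limit the dissipation.
\begin{enumerate}[label=(\textbf{A\arabic*}),start=5]
\item There are $C_0>0$ and $0<\epsilon_0<\chi/4$ such that $|\ln\Jac F|\le C_0+n\epsilon_0$ whenever $F$ is a composition of $n$ elements of $\cU'$.
\item $\mu(\cU')\ge1-\epsilon_2$, where $\epsilon_2\le\epsilon_0e^{-3\kappa}$ and $\kappa=C_0+2C_0'$.
\end{enumerate}

\begin{ltheorem}[{\cite[Theorem E]{BLOR}}]\label{thm:C}
Under \textup{(A1)--(A6)}, there are finitely many SRB measures, and each is absolutely continuous with respect to $m$. The same conclusion holds without \textup{(A2)} and \textup{(A3)}.
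\end{ltheorem}

\begin{remark}
The thresholds in \cite{BLOR} imply ours. That paper requires $\epsilon_0\le\widehat\lambda\beta_1/7$, where $\widehat\lambda\le1$ and $\beta_1<\chi$ (see \S10, \S9.1 and \S4 there), so $\epsilon_0<\chi/7$. Its condition on $\epsilon_2$ (in \S3.1) gives $\epsilon_2<\epsilon_1e^{-1/\epsilon_1}$ for some $\epsilon_1<\epsilon_0/\kappa$. Since $C_1\le NC_0'$, we have $\chi\le1/2$ and $\epsilon_0<1/3$. Hence $\epsilon_2<\epsilon_0e^{-3\kappa}$.
\end{remark}

\subsection{Reduction to one inequality}

For $0<t\le1$ define
\begin{equation}\label{eq:Theta}
\Theta_n(t)=\sup_{(x,v)\in T^1S}\EE\Big[\big(\Jac g^n_\omega(x)\big)^{1+t}\,\|Dg^n_\omega(x)v\|^{-t}\Big].
\end{equation}
The two factors of $g^{n+j}_\omega=g^j_\omega\circ g^n_{\sigma^j\omega}$ are independent, so the chain rule gives $\Theta_{n+j}\le\Theta_n\Theta_j$.

\begin{lem}\label{lem:moment}
Under \textup{(A1)} and \textup{(A4)--(A6)}, we have $\Theta_n(\delta/2)\le1/2$ for some $n$.
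\end{lem}

\begin{proof}
Let $v$ be a unit vector and $z=\delta\ln\|Dg^N_\omega v\|$. Then $|z|\le\delta NC_0'\le1$, so $e^{-z}\le1-z+z^2$ and
\[
\EE e^{-z}\le1-\delta C_1+(\delta NC_0')^2\le1-\delta C_1/2\le e^{-N\chi}.
\]
By independence, for every multiple $n$ of $N$,
\begin{equation}\label{eq:moment}
\EE\|Dg^n_\omega v\|^{-\delta}\le e^{-n\chi}.
\end{equation}
(This computation is standard; compare \cite{DK}.) If exactly $j$ of the maps $f_0,\dots,f_{n-1}$ lie outside $\cU'$, the others form at most $j+1$ runs. By (A1) and (A5),
\begin{equation}\label{eq:jac}
|\ln\Jac g^n_\omega|\le C_0+n\epsilon_0+j\kappa .
\end{equation}
Since $2+\delta\le3$, (A6) gives
\[
\EE\big(\Jac g^n_\omega(x)\big)^{2+\delta}\le e^{3C_0+3n\epsilon_0}(1+\epsilon_2e^{3\kappa})^n\le e^{3C_0+4n\epsilon_0}.
\]
By Cauchy--Schwarz, $\Theta_n(\delta/2)^2\le e^{3C_0-n(\chi-4\epsilon_0)}$, which tends to $0$.
\end{proof}

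So Theorem~\ref{thm:C} is a special case of the following statement. In it, $H$ is the Sobolev space of order $t/2$, whose norm is defined in the next section.

\begin{theorem}\label{thm:main}
Let $\mu\in\cP_L$ satisfy $\Theta_{n_0}(t)\le1/2$ for some $n_0\ge1$ and $0<t\le1$. There is a constant $M=M(S,L,t,n_0)$ such that the following hold.
\begin{enumerate}
\item Every SRB measure is absolutely continuous.
\item The density $\rho$ of any absolutely continuous stationary measure satisfies $\|\rho\|_H\le M$.
\item The number of absolutely continuous ergodic stationary measures is at least $1$ and at most $M^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is lost by including hyperbolicity in the definition of an SRB measure. Under (A1)--(A6), with a nonempty cone at each point, every ergodic stationary measure has $\lambda^+\ge C_1/N$ by (A2) and (A3). It also has $\lambda^++\lambda^-\le\epsilon_0+\epsilon_2\kappa<C_1/N$ by \eqref{eq:jac}, so it is hyperbolic.
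\end{remark}

\section{Semi-norm of a density}\label{sec:seminorm}

Fix $0<t\le1$ and put $k(r)=r^{-2-t}$. For an open subset $U$ of $S$ or of $\RR^2$, with the ambient distance and area, let
\[
Q_U(u)=\iint_{U\times U}|u(x)-u(y)|^2\,k(d(x,y))\,dx\,dy .
\]
This is the square of the Gagliardo semi-norm. We write $Q=Q_S$ and $\|u\|_H^2=Q(u)+\|u\|_2^2$. The space $H$ of functions with finite norm contains all Lipschitz functions.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $h\colon U\to U'$ is a $2$-bi-Lipschitz diffeomorphism, then $Q_U(u\circ h)\le2^7Q_{U'}(u)$.
\item If $\psi\colon\RR^2\to[0,2]$ is $\ell$-Lipschitz and vanishes outside $U$, then
\[
Q_{\RR^2}(\psi u)\le8\,Q_U(u)+C(\ell,t)\,\|u\|_{L^2(U)}^2 .
\]
\item For every $\varepsilon>0$ and $u\in H$, we have $\|u\|_2^2\le\varepsilon Q(u)+C(S,t,\varepsilon)\|u\|_1^2$. Bounded subsets of $H$ are precompact in $L^2(m)$.
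\end{enumerate}
\end{lem}

\begin{proof}
(a) The kernel $k$ is decreasing with $k(r/2)\le8k(r)$, and $\Jac h^{-1}\le4$ in each of the two variables.

(b) Extend $u$ by zero outside $U$. For all $x,y\in\RR^2$,
\[
|\psi u(x)-\psi u(y)|\le2\cdot1_{U\times U}(x,y)\,|u(x)-u(y)|+\big(|u(x)|+|u(y)|\big)\min\{2,\ell|x-y|\}.
\]
Square and integrate, using $\int_{\RR^2}\min\{2,\ell|z|\}^2k(|z|)\,dz<\infty$.

(c) Let $u_r(x)$ be the mean of $u$ over $B(x,r)$. For small $r$ this ball has area at least $r^2$. So $\|u_r\|_\infty\le r^{-2}\|u\|_1$, and Jensen's inequality gives $\|u-u_r\|_2^2\le r^tQ(u)$. The inequality follows. So does precompactness, because $u\mapsto u_r$ has a bounded kernel and is thus a compact operator on $L^2(m)$.
\end{proof}

A single hyperbolic linear map can increase the semi-norm by a large factor. The gain comes from averaging before taking the semi-norm.

\begin{lem}\label{lem:linear}
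Let $(A,\phi)$ be a random pair, with $A$ in a compact subset of $\GL(2,\RR)$ and $\phi$ in a bounded subset of $L^2(\RR^2)$. Suppose that $\EE\big[|\det A|^{1+t}|Av|^{-t}\big]\le\Theta$ for every unit vector $v$. Then the function $w=\EE\big[|\det A|\,\phi\circ A\big]$ satisfies
\[
Q_{\RR^2}(w)\le\Theta\;\EE\,Q_{\RR^2}(\phi).
\]
\end{lem}

\begin{proof}
Put $y=x+z$ in the definition of $Q_{\RR^2}$ and apply Plancherel's theorem in $x$. This gives
\begin{equation}\label{eq:plancherel}
Q_{\RR^2}(u)=\int s(|\xi|)\,|\widehat u(\xi)|^2\,d\xi,\qquad s(|\xi|)=\int|e^{i\xi\cdot z}-1|^2k(|z|)\,dz .
\end{equation}
By scaling, $s(|\xi|)$ is a constant multiple of $|\xi|^t$.

Let $\xi_A=(A^{\mathsf T})^{-1}\xi$, so that $\widehat w(\xi)=\EE\,\widehat\phi(\xi_A)$. By Cauchy--Schwarz,
\[
|\widehat w(\xi)|^2\le\EE\Big[|\det A|\,|\xi_A|^{-t}\Big]\cdot\EE\Big[|\det A|^{-1}|\xi_A|^{t}\,|\widehat\phi(\xi_A)|^2\Big].
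\]
In dimension two, $|\xi_A|=|A\xi^\perp|/|\det A|$, where $\xi^\perp$ is $\xi$ turned by a right angle. So the first factor is at most $\Theta|\xi|^{-t}$. Multiply by $|\xi|^t$ and integrate, using $d\xi_A=|\det A|^{-1}d\xi$.
\end{proof}

\section{A Lasota--Yorke inequality}\label{sec:LY}

We now transfer Lemma~\ref{lem:linear} to the surface. Write $\Theta_n=\Theta_n(t)$. The symbol $K_n$ denotes constants that depend only on $S$, $L$, $t$ and $n$. Their size is irrelevant. What matters is that the factor in front of $\Theta_n$ below does not depend on $n$.

\begin{prop}\label{prop:LY}
For all $\mu\in\cP_L$, $n\ge1$ and $u\in H$,
\[
Q(\cL^nu)\le2^{23}\,\Theta_n\,Q(u)+K_n\|u\|_2^2 .
\]
\end{prop}

\begin{proof}
Write $g=g^n_\omega$.

\emph{Step 1: choice of scale.} For $p\in S$, let $e_p\colon\RR^2\to S$ be the exponential map at $p$ in some orthonormal frame. Let $A=A(p,\omega)$ be the positive definite symmetric matrix with $|Az|=\|D(g\circ e_p)(0)z\|$ for all $z$. Then $\det A=\Jac g(p)$, so $A$ satisfies the hypothesis of Lemma~\ref{lem:linear} with $\Theta=\Theta_n$. Put
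\[
h=g\circ e_p\circ A^{-1}.
\]
The derivative $Dh(0)$ is an isometry. The norms of $A^{\pm1}$ and the $C^2$ norms of $g^{\pm1}$ are at most $K_n$. Hence there is $r=r(S,L,n)>0$ such that the following hold for all $p$ and almost all $\omega$, where $\Delta=\{|z|<3r\}$.
\begin{enumerate}[label=(\roman*)]
\item The maps $e_p\colon\Delta\to B(p,3r)$ and $h\colon A\Delta\to g(B(p,3r))$ are $2$-bi-Lipschitz.
\item $\Jac g\le2\det A$ on $B(p,3r)$.
\item A ball of radius $3r$ contains at most $2^6$ points of any $r$-separated set.
\end{enumerate}
For (i), note that $A\Delta$ is convex and of diameter at most $K_nr$. For (iii), compare the areas of balls of radii $r/2$ and $7r/2$.

\emph{Step 2: one ball.} Let $\eta\colon\RR^2\to[0,1]$ be $r^{-1}$-Lipschitz, equal to $1$ on $\{|z|\le2r\}$ and to $0$ outside $\Delta$. Define
\[
w=\eta\cdot\big((\cL^nu)\circ e_p\big),\qquad
\psi=\frac{\big(\eta\cdot((\Jac g)\circ e_p)\big)\circ A^{-1}}{\det A},\qquad
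\phi=\psi\cdot(u\circ h).
\]
Then
\begin{equation}\label{eq:local}
\det A\cdot\phi\circ A=\eta\cdot\big((\Jac g\cdot(u\circ g))\circ e_p\big).
\end{equation}
By \eqref{eq:transfer}, the expectation of the right side is $w$. So Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:key}
Q_{\RR^2}(w)\le\Theta_n\,\EE\,Q_{\RR^2}(\phi).
\end{equation}
The function $\psi$ vanishes outside $A\Delta$, takes values in $[0,2]$ by (ii), and is $K_n$-Lipschitz. By (i) and Lemma~\ref{lem:basic}(a),(b),
\[
Q_{B(p,2r)}(\cL^nu)\le2^7Q_{\RR^2}(w),\qquad
Q_{\RR^2}(\phi)\le2^{10}Q_{g(B(p,3r))}(u)+K_n\|u\|_2^2 .
\]
Since $\Theta_n\le K_n$, we obtain
\begin{equation}\label{eq:ball}
Q_{B(p,2r)}(\cL^nu)\le2^{17}\,\Theta_n\,\EE\,Q_{g(B(p,3r))}(u)+K_n\|u\|_2^2 .
\end{equation}

\emph{Step 3: summation.} Let $P\subset S$ be a maximal $r$-separated set. It has at most $K_n$ points. Two points at distance less than $r$ lie in a common ball $B(p,2r)$ with $p\in P$. The other pairs contribute at most $4k(r)\|\cL^nu\|_2^2\le K_n\|u\|_2^2$ to $Q(\cL^nu)$. Since $g$ is a bijection, (iii) shows that each point lies in at most $2^6$ of the sets $g(B(p,3r))$, $p\in P$. Thus $\sum_{p\in P}Q_{g(B(p,3r))}(u)\le2^6Q(u)$. Summing \eqref{eq:ball} over $P$ finishes the proof.
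\end{proof}

\begin{cor}\label{cor:bounded}
If $\Theta_{n_0}\le1/2$, there is $M=M(S,L,t,n_0)$ such that
\[
\limsup_{j\to\infty}\|\cL^ju\|_H\le M\|u\|_1\qquad\text{for all }u\in H.
\]
\end{cor}

\begin{proof}
Take $n=26n_0$, so that $2^{23}\Theta_n\le1/8$. By Proposition~\ref{prop:LY}, \eqref{eq:transfer} and Lemma~\ref{lem:basic}(c), there is $M$ with
\[
\|\cL^nu\|_H^2\le\tfrac18Q(u)+K_n\|u\|_2^2\le\tfrac14Q(u)+\tfrac14M^2\|u\|_1^2 .
\]
Hence $\|\cL^nu\|_H\le\frac12\|u\|_H+\frac12M\|u\|_1$. The functions $u,\cL u,\dots,\cL^{n-1}u$ lie in $H$ by Proposition~\ref{prop:LY}. Iterate the inequality from each of them, using that $\cL$ does not increase the $L^1$ norm.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:proof}

By Lemma~\ref{lem:moment}, it suffices to prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho_n=\frac1n\sum_{j<n}\cL^j1$. By Corollary~\ref{cor:bounded}, $\limsup\|\rho_n\|_2\le M$.

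(1) Let $\nu$ be an SRB measure. By Corollary~\ref{cor:basin}, $c=(\mu^\NN\times m)(\cB(\nu))$ is positive. For every continuous $\zeta\ge0$, Fatou's lemma gives
\[
c\int\zeta\,d\nu\le\liminf_{n\to\infty}\EE\int\frac1n\sum_{j<n}\zeta\circ f^j_\omega\,dm
=\liminf_{n\to\infty}\int\zeta\rho_n\,dm\le M\|\zeta\|_2 .
\]
Therefore $c\,\nu(E)\le M\,m(E)^{1/2}$ for open sets $E$, and by regularity for all Borel sets. So $\nu\ll m$.

(2) Let $\rho$ be a probability density with $\cL\rho=\rho$. Choose Lipschitz probability densities $u_i\to\rho$ in $L^1$, and times $j_i$ with $\|\cL^{j_i}u_i\|_H\le M+1/i$. Since $\|\cL^{j_i}u_i-\rho\|_1\le\|u_i-\rho\|_1$, a subsequence of $\cL^{j_i}u_i$ converges to $\rho$ almost everywhere. By Fatou's lemma, $\|\rho\|_H\le M$.

(3) By (2) and Cauchy--Schwarz, every stationary probability density has $m\{\rho>0\}\ge M^{-2}$. So a family of mutually singular, absolutely continuous stationary measures has at most $M^2$ members. This gives the upper bound.

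Any weak limit point of $\rho_n$ in $L^2$ is a stationary probability density, so there are nonempty families of this kind. Take one of largest size. Its members are ergodic, since a non-ergodic member could be split in two along an invariant set.
\end{proof}

\section{Proof of the other main theorems}\label{sec:other}

\subsection{Two preliminary results}

The first is the measure rigidity theorem mentioned in the introduction.

\begin{theorem}[{\cite[Theorem 3.1]{BRH}}]\label{thm:BRH}
Let $\mu\in\cP_L$ and let $\nu$ be a hyperbolic ergodic stationary measure. Then $\nu$ is finitely supported, or $\nu$ is SRB, or for $\nu$-almost every $x$ the line $E^s_\omega(x)$ is almost surely independent of $\omega$.
\end{theorem}

The second is the ergodicity of area, which is needed only for uniqueness. It is known by a Hopf argument \cite{DK,Chu}, and \cite{BLOR} quotes it. In higher dimension, \cite{DDZ} proves ergodicity from the Sobolev regularity of invariant sets and a Kakeya estimate. We include a proof because it follows from Section~\ref{sec:LY} by the usual device of truncating a weight.

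\begin{lem}\label{lem:ergodic}
Let $\mu\in\cP_L$ be UEP, and suppose that $\mu$-almost every map preserves $m$. Then $\Theta_n(t)\to0$ for some $0<t\le1$, and $m$ is ergodic.
\end{lem}

\begin{proof}
The Jacobians equal $1$, so the first claim follows from \eqref{eq:moment} and submultiplicativity, with $t=\delta$. Let $u$ be the indicator function of an invariant set. Then $u\circ g^n_\omega=u$ almost surely and $\cL u=u$. By Theorem~\ref{thm:main}(2), $Q(u)<\infty$.

For $R\ge1$, define $Q^R$ like $Q$, but with the kernel
\[
k_R(r)=\min\{r^{-3},Rr^{-2-t}\}.
\]
Note that $Q^R(u)\le RQ(u)<\infty$. We run the proof of Proposition~\ref{prop:LY} for $Q^R$ and this $u$, with $n$ so large that $\Theta_n\le2^{-26}$. The kernel $k_R$ is decreasing, $k_R(r/2)\le8k_R(r)$ and $k_R(r)\le r^{-3}$. So Lemma~\ref{lem:basic}(a),(b) and Step 3 hold with constants independent of $R$. Only \eqref{eq:key} needs a substitute.

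Let $s_R$ be the multiplier given by \eqref{eq:plancherel} for $k_R$. For $a\ge1$ we have $k_R(r/a)\ge a^{2+t}k_R(r)$, and hence $s_R(a|\xi|)\ge a^ts_R(|\xi|)$. For fixed $\xi\neq0$, the ratio $a=|\xi_A|/|\xi|$ satisfies $\EE\,a^{-t}\le\Theta_n$. By Markov's inequality, $a^t\ge1/(2\Theta_n)$ with probability at least $1/2$. Since $u$ is invariant and $\det A=1$, \eqref{eq:local} says that $\phi\circ A=w$ almost surely. Therefore
\[
\EE\,Q^R_{\RR^2}(\phi)=\int\EE\big[s_R(|\xi_A|)\big]\,|\widehat w(\xi)|^2\,d\xi\ge\frac{Q^R_{\RR^2}(w)}{4\Theta_n}.
\]
This is \eqref{eq:key} with $4\Theta_n$ in place of $\Theta_n$. We conclude that $Q^R(u)\le\frac12Q^R(u)+K_n$, so $Q^R(u)\le2K_n$ for all $R$.

Let $R\to\infty$. Since $u$ takes only the values $0$ and $1$, monotone convergence gives
\[
\iint_{S\times S}\frac{|u(x)-u(y)|}{d(x,y)^3}\,dx\,dy<\infty .
\]
A measurable function on a connected open subset of $\RR^2$ for which this integral is finite is constant almost everywhere \cite[Proposition 1]{Bre}. Applying this in charts, and using that $S$ is connected, we find that $u$ is constant.
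\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:ergodic}, choose $t$ and $n_0$ so that $\Theta_{n_0}(t)\le1/4$ for $\mu$. Let $N$ and $C$ be the constants of UEF. Consider three functions on $T^1S$: the expectation in \eqref{eq:Theta} for $n=n_0$, $\EE\ln\|Df^N_\omega v\|$, and $\EE\ln\Jac f_0(x)$. At each point they depend continuously on the driving measure in $\cP_L$, and they are Lipschitz uniformly over $\cP_L$. So they depend continuously on it in the uniform norm. Hence every $\mu'$ close to $\mu$ satisfies, for all $(x,v)\in T^1S$,
\[
\Theta_{n_0}(t)\le1/2,\qquad \EE\ln\|Df^N_\omega v\|\ge C,\qquad \EE\ln\Jac f_0(x)<C/N .
\]
In particular Theorem~\ref{thm:main} applies to $\mu'$, with $M$ independent of $\mu'$.

Let $\nu$ be an ergodic $\mu'$-stationary measure. By independence, $\EE\ln\|Df^{jN}_\omega v\|\ge jC$. By Oseledets' theorem and bounded convergence, for $\nu$-almost every $x$ and every unit $v\in T_xS$,
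\[
\EE\lim_{n\to\infty}\frac1n\ln\|Df^n_\omega v\|\ge\frac CN .
\]
Thus $\lambda^+\ge C/N>\lambda^++\lambda^-$, so $\nu$ is hyperbolic. Moreover no unit vector lies in $E^s_\omega(x)$ for almost every $\omega$. By Theorem~\ref{thm:BRH}, $\nu$ is finitely supported or SRB. By Theorem~\ref{thm:main}, the SRB measures are then exactly the absolutely continuous ergodic stationary measures, and there is at least one.

It remains to show that $\mu'$ near $\mu$ cannot have two mutually singular, absolutely continuous stationary measures. This implies that every absolutely continuous stationary measure is ergodic, and that there is only one. Suppose that $\mu_i\to\mu$ in $\cP_L$, and that $\mu_i$ has stationary probability densities $\rho_i,\rho_i'$ with $\|\rho_i-\rho_i'\|_1=2$. They are bounded in $H$. By Lemma~\ref{lem:basic}(c), along a subsequence they converge in $L^2$ to two distinct probability densities. For Lipschitz $\zeta$, the functions $\int\zeta\circ f\,d\mu_i(f)$ converge uniformly to $\int\zeta\circ f\,d\mu(f)$, so both limits are $\mu$-stationary. This contradicts the ergodicity of $m$.
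\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A Zariski dense subsemigroup of $\SL(2,\RR)$ is unbounded and strongly irreducible. Hence $\frac1n\EE\ln\|Df^n_\omega v\|$ converges to a positive constant, uniformly in the unit vector $v$; see \cite{Fur} and \cite[Corollary III.3.4]{BL}. The same applies to the inverse matrices. So $\mu$ is UEF and UEP, and Theorem~\ref{thm:B} gives everything except full support.

The semigroup generated by $\supp\mu$ contains a hyperbolic matrix. Otherwise the trace would take only the values $0,\pm1,\pm2$ on it, against Zariski density. If $\mu'$ is close to $\mu$, then $\supp\mu'$ contains a map close to each atom of $\mu$. So the semigroup generated by $\supp\mu'$ contains a transitive $C^2$ Anosov diffeomorphism $F$. For such a map, $m$-almost every forward orbit equidistributes to a fully supported measure \cite[Chapter 4]{Bow}, and is therefore dense. The support of the absolutely continuous stationary measure is closed, has positive area, and is mapped into itself by every element of $\supp\mu'$, hence by $F$. So it is all of $\TT^2$.
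\end{proof}

\begin{thebibliography}{BEFRH26}

\bibitem[BG09]{BG}
V.~Baladi and S.~Gou\"ezel,
Good Banach spaces for piecewise hyperbolic maps via interpolation,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1453--1481.

\bibitem[BZ26]{BZ}
T.~B\'enard and Z.~Zhang,
Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime,
arXiv:2605.27008, 2026.

\bibitem[BQ11]{BQ}
Y.~Benoist and J.-F.~Quint,
Mesures stationnaires et ferm\'es invariants des espaces homog\`enes,
\emph{Ann. of Math. (2)} 174 (2011), 1111--1162.

\bibitem[BO26]{BO}
S.~Ben Ovadia,
Thermodynamic formalism out of equilibrium part II: semi-Ruelle operator, conformal measures, and effective expansion and quasi-compactness,
arXiv:2609.12068, 2026.

\bibitem[BL85]{BL}
P.~Bougerol and J.~Lacroix,
\emph{Products of random matrices with applications to Schr\"odinger operators},
Birkh\"auser, Boston, 1985.

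\bibitem[BFLM11]{BFLM}
J.~Bourgain, A.~Furman, E.~Lindenstrauss and S.~Mozes,
Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus,
\emph{J. Amer. Math. Soc.} 24 (2011), 231--280.

\bibitem[Bow75]{Bow}
R.~Bowen,
\emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms},
Lecture Notes in Mathematics 470, Springer, 1975.

\bibitem[Bre02]{Bre}
H.~Brezis,
How to recognize constant functions. Connections with Sobolev spaces,
\emph{Russian Math. Surveys} 57 (2002), 693--708.

\bibitem[BEFRH26]{BEFRH}
A.~Brown, A.~Eskin, S.~Filip and F.~Rodriguez Hertz,
Absolute continuity of invariant measures for random diffeomorphisms,
arXiv:2610.22654, 2026.

\bibitem[BLOR24]{BLOR24}
A.~Brown, H.~Lee, D.~Obata and Y.~Ruan,
Absolute continuity of stationary measures,
arXiv:2409.18252, 2024.

\bibitem[BLOR25]{BLOR}
A.~Brown, H.~Lee, D.~Obata and Y.~Ruan,
Absolute continuity of stationary measures for random surface dynamics,
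arXiv:2510.26194, 2025.

\bibitem[BRH17]{BRH}
A.~Brown and F.~Rodriguez Hertz,
Measure rigidity for random dynamics on surfaces and related skew products,
\emph{J. Amer. Math. Soc.} 30 (2017), 1055--1132.

\bibitem[Chu20]{Chu}
P.~N.~Chung,
Stationary measures and orbit closures of uniformly expanding random dynamical systems on surfaces,
arXiv:2006.03166, 2020.

\bibitem[DD25]{DD}
J.~DeWitt and D.~Dolgopyat,
Conservative coexpanding on average diffeomorphisms,
arXiv:2503.06855, 2025.

\bibitem[DDZ26]{DDZ}
J.~DeWitt, D.~Dolgopyat and Z.~Zhang,
Ergodicity of (co)expanding on average random dynamical systems,
arXiv:2605.21199, 2026.

\bibitem[DK07]{DK}
D.~Dolgopyat and R.~Krikorian,
On simultaneous linearization of diffeomorphisms of the sphere,
\emph{Duke Math. J.} 136 (2007), 475--505.

\bibitem[Fur63]{Fur}
H.~Furstenberg,
Noncommuting random products,
\emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

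\bibitem[LY73]{LaY}
A.~Lasota and J.~A.~Yorke,
On the existence of invariant measures for piecewise monotonic transformations,
\emph{Trans. Amer. Math. Soc.} 186 (1973), 481--488.

\bibitem[LQ95]{LQ}
P.-D.~Liu and M.~Qian,
\emph{Smooth ergodic theory of random dynamical systems},
Lecture Notes in Mathematics 1606, Springer, 1995.

\bibitem[PS89]{PS}
C.~Pugh and M.~Shub,
Ergodic attractors,
\emph{Trans. Amer. Math. Soc.} 312 (1989), 1--54.

\bibitem[Tho11]{Tho}
D.~Thomine,
A spectral gap for transfer operators of piecewise expanding maps,
\emph{Discrete Contin. Dyn. Syst.} 30 (2011), 917--944.

\bibitem[Tsu05]{Tsu05}
M.~Tsujii,
Physical measures for partially hyperbolic surface endomorphisms,
\emph{Acta Math.} 194 (2005), 37--132.

\bibitem[Tsu23]{Tsu23}
M.~Tsujii,
Virtually expanding dynamics,
\emph{Kyushu J. Math.} 77 (2023); arXiv:2203.16103.

\end{thebibliography}

\end{document}
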